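\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\A{{\mathbb A}}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\O{\mathcal{O}}
\def\M{\mathcal{M}}
\def\F{\mathcal{F}}
\def\bb{\mathfrak{b}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Multiplicities on complete intersections]{Multiplicities, jets and stability of Fano complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

Let $X\subset\P^{N-1}$ be a smooth complex complete intersection of dimension $n\geq 1$, defined by forms $F_1,\dots,F_c$ of degrees $d_1,\dots,d_c\geq 2$. Suppose that $X$ is Fano, so that $r=N-\sum_k d_k$ is positive. We write $R$ for its homogeneous coordinate ring, $\M$ for the irrelevant ideal, and $m=n+1$ for the dimension of $R$.

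At a smooth point of an $m$-dimensional variety, de Fernex, Ein and Musta\c{t}\u{a} \cite{dFEM} showed that the Samuel multiplicity and the log canonical threshold of a zero dimensional ideal satisfy $e(I)\lc(I)^m\geq m^m$. The corresponding statement at the vertex of $\Spec R$ is
\begin{equation}\label{eq_conj}
e(I)\,\lc(I)^m\geq r^m\,d_1\cdots d_c,
\end{equation}
the right hand side being the value for $I=\M$. Inequality (\ref{eq_conj}) holds for all $\M$-primary ideals exactly when $X$ is K-semistable (\cite{Li}, \cite{Liu}, \cite{LX}), and this is expected for every $X$. We do not prove this conjecture in full. We prove parts of it that hold for every smooth $X$, in all dimensions, codimensions and multidegrees.

The first result concerns ideals.

\begin{thm}\label{thm1-intro}
Let $I\subset R$ be a nonzero proper homogeneous ideal. For $1\leq i\leq\hgt I$, let $\delta_i$ be the least integer such that the forms in $I$ of degree at most $\delta_i$ generate an ideal of height at least $i$. Then
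\begin{equation}\label{eq_main}
\lc(I)\geq\frac rm\sum_{i=1}^{\hgt I}\frac1{\delta_i}.
\end{equation}
In particular, (\ref{eq_conj}) holds for all homogeneous parameter ideals. For these, it is an equality precisely when the integral closure of $I$ is a power of $\M$.
\end{thm}

For parameter ideals in a polynomial ring, (\ref{eq_main}) is the inequality of Demailly and Pham \cite{DP}; see also \cite{Bai}.

The second result concerns degenerations. K-semistability asks that the Donaldson--Futaki invariant of every test configuration be nonnegative. We show that a degeneration to a weighted complete intersection never violates this.

\begin{thm}\label{thm2-intro}
Let $\F$ be a filtration of $R$ defining a test configuration of $X$. If $\gr_\F R$ is a complete intersection ring, then $\DF(\F)\geq0$.
\end{thm}

The number and the degrees of the generators of $\gr_\F R$ are arbitrary, and the central fiber may be reducible or nonreduced. When all generators have degree one, the problem belongs to geometric invariant theory. That case is governed by Lu's formula for the Futaki invariant \cite{Lu} and Benoist's Hilbert--Mumford inequality \cite{Ben}; for hypersurfaces, see \cite{Bau}.

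Both theorems come from counting the roots of a polynomial. The jets of the cone over $X$ can be rescaled and reparametrized. A cycle of jets invariant under these operations has an equivariant class, which after dehomogenizing is a polynomial in one variable. Consider the cycle attached to a divisorial valuation $v$ on $X$. The degree of its polynomial records the log discrepancy $A(v)$, and forms vanishing to high order along $v$ produce integer roots. Our main step is a Lefschetz theorem for jet schemes, which uses the smoothness of $X$ to produce many roots that are \emph{not} integers. Comparing the number of roots with the degree gives, for every $v$,
\begin{equation}\label{eq_minima}
t_1(v)+\dots+t_m(v)\leq\frac mr\,A(v),
\end{equation}
where the $t_i(v)$ are the successive minima of $v$. Theorem~\ref{thm1-intro} follows from this. For Theorem~\ref{thm2-intro} we apply the same count to a virtual cycle.

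The dictionary between valuations and cycles of jets is due to Ein, Lazarsfeld and Musta\c{t}\u{a} \cite{ELM}. Equivariant classes in jet spaces were studied in \cite{BS} and \cite{AS}, and the stratification by order that we use appears for semihomogeneous hypersurfaces in \cite{LH}. The products of linear forms that occur below are familiar from Givental's work \cite{Giv}.

The conjecture owes its interest to the existence problem for K\"ahler--Einstein metrics; see \cite{XZ}. Among the known cases are general complete intersections \cite{CDD}, smooth hypersurfaces with $r\geq3$ and $n\geq r^3$ \cite{AZ}, and several classes of index one (\cite{Zhu}, \cite{Hu}). These results treat all degenerations, under assumptions on $X$. Ours treat all $X$, and the restriction is on the ideals or degenerations. The last remark of the paper indicates what is still missing.

\section{A Lefschetz theorem for jet schemes}

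We keep the notation of the Introduction, and put $C=\Spec R\subset\C^N$. Note that
$$
\sum_k(d_k-1)=m-r.
$$
Fix a positive integer $\ell$, and let $V=(\C[t]/t^\ell)^N$. We write its points as $x=\sum_{i<\ell}x^{(i)}t^i$. For a form $g$ we write $g(x)=\sum_{i<\ell} g^{(i)}t^i$, so that the $g^{(i)}$ are polynomials on $V$. Let
$$
J=\{F_k^{(i)}=0\ :\ 1\leq k\leq c,\ 0\leq i<\ell\}\subset V
$$
be the jet scheme of $C$. Since $r\geq1$, the cone $C$ is a complete intersection with rational singularities. By \cite{Mus}, $J$ is irreducible of dimension $m\ell$. Thus its equations form a regular sequence, for every $\ell$.

The torus $T=(\C^*)^2$ acts on $V$ by $(\alpha,\beta)\cdot x(t)=\alpha\,x(\beta t)$. We use rational coefficients, and identify $H_T^*(V)$ with $\Q[z,q]$ in such a way that $g^{(i)}$ has weight $(\deg g)z+iq$.

For an invariant closed subset $Y\subset V$, let $H^T_*(Y)$ be its equivariant Borel--Moore homology (see \cite{EG}). Recall that $H^T_{2p}(Y)=0$ if $p>\dim Y$. A class $\xi\in H^T_{2p}(Y)$ has an image $[\xi]\in\Q[z,q]$, which is homogeneous of degree $N\ell-p$. We will use two kinds of classes.

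The first is the fundamental class of an invariant subvariety $Y$. Its image $[Y]$ is nonzero, because setting $z=1$ and $q=0$ gives the degree of the cone $Y$. The second arises when $Y$ is cut out, in an invariant linear subspace $\Lambda$, by polynomials of weights $\chi_1,\dots,\chi_s$. Whether or not these form a regular sequence, the localized Euler class $\xi\in H^T_{2(\dim\Lambda-s)}(Y)$ is defined, and
\begin{equation}\label{euler}
[\xi]=[\Lambda]\,\chi_1\cdots\chi_s.
\end{equation}

\begin{thm}\label{lefschetz}
Let $A\geq0$ be an integer, set $a=\lfloor A/r\rfloor$, and suppose that $\ell>(a+1)d_k$ for all $k$. Then for every $\xi\in H^T_{2(m\ell-A)}(J)$, the polynomial $[\xi]$ is divisible by
$$
G_a=\prod_{k=1}^c\ \prod_{i=d_ka}^{\ell-1}(d_kz+iq).
$$
The quotient is homogeneous of degree $A+a\sum_kd_k$.
\end{thm}

We filter $J$ by the closed subschemes
$$
J^j=\{x\in J\ :\ x\equiv0 \bmod t^j\}.
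$$
Two lemmas describe this filtration.

\begin{lem}\label{strata}
If $d_kj<\ell$ for all $k$, then $J^j$ has pure dimension $m\ell-rj$, and
$$
[J^j]=\prod_{i=0}^{j-1}(z+iq)^N\cdot\prod_{k=1}^c\ \prod_{i=d_kj}^{\ell-1}(d_kz+iq).
$$
\end{lem}

\begin{proof}
Write $x=t^jy$, where $y$ is defined modulo $t^{\ell-j}$. Since $F_k(x)=t^{d_kj}F_k(y)$, the equations of $J^j$ in $t^jV$ are $F_k^{(i)}(y)=0$ for $i<\ell-d_kj$. They are part of the homogeneous regular sequence that defines the jets of $C$ modulo $t^{\ell-j}$. Hence $J^j$ is a complete intersection in $V$, of codimension
$$
Nj+\sum_k(\ell-d_kj)=c\ell+rj,
$$
and its class is the product of the weights of its equations.
\end{proof}

The open stratum of $J^j$ carries the primitive cohomology of $X$. The next lemma removes this contribution by adding one variable.

\begin{lem}\label{step}
Suppose that $d_kj<\ell$ for all $k$. For every $\xi\in H^T_{2p}(J^j)$, there are $P\in\Q[z,q]$ and $\xi'\in H^T_{2p}(J^{j+1})$ such that
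$$
[\xi]=P\cdot[J^j]+[\xi'].
$$
\end{lem}

\begin{proof}
Choose a regular value $(b_1,\dots,b_c)$ of the map $(F_1,\dots,F_c)\colon\C^N\to\C^c$, and consider the cone
$$
C'=\{(y,u)\in\C^N\times\C\ :\ F_k(y)=b_ku^{d_k}\ \text{for all }k\}.
$$
At every $(y,u)\in C'\setminus\{0\}$, the differentials $dF_1(y),\dots,dF_c(y)$ are linearly independent. For $u=0$ this is the smoothness of $X$, and for $u\neq0$ it follows by rescaling to $u=1$. In particular, $C'$ is the cone over a smooth complete intersection $X'$ of dimension $n+1$. Let $\iota\colon X\hookrightarrow X'$ be the inclusion of the hyperplane section $u=0$.

Give $u$ the weight $z+jq$, and define an invariant closed subscheme of $V\times\A^1$ by
$$
Y=\{(x,u)\ :\ x\equiv0\bmod t^j,\ \ F_k(x)\equiv b_ku^{d_k}t^{d_kj}\bmod t^\ell\ \text{for all }k\}.
$$
The locus $u=0$ in $Y$ is $J^j$. The map $\pi\colon Y\to C'$ sending $(x,u)$ to $(x^{(j)},u)$ is equivariant, and $\pi^{-1}(0)=J^{j+1}$. Set $Y^\circ=Y\setminus J^{j+1}$.

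For $i\geq1$ and $x\in t^jV$, the coefficient of $t^{d_kj+i}$ in $F_k(x)$ has the form
$$
dF_k(x^{(j)})\cdot x^{(j+i)}+\bigl(\text{a polynomial in }x^{(j)},\dots,x^{(j+i-1)}\bigr).
$$
Over $C'\setminus\{0\}$, each successive coefficient $x^{(j+i)}$ is therefore subject only to independent affine linear conditions. So $Y^\circ\to C'\setminus\{0\}$ is a tower of affine bundles. Its restriction over $C\setminus\{0\}$ is $J^j\setminus J^{j+1}$.

The torus acts on $C'$ by scalars, through the character $\alpha\beta^j$. It follows that
$$
H_T^*(Y^\circ)=H^*(X')[q]\qquad\text{and}\qquad H_T^*(J^j\setminus J^{j+1})=H^*(X)[q],
$$
where $z+jq$ acts as the hyperplane class $h$. Both spaces are smooth, so these rings also compute their equivariant Borel--Moore homology. The push-forward from the second space to the first is given by $\iota_*$.

We claim that $\iota_*H^*(X)=\iota_*\Q[h]$. By the Lefschetz hyperplane theorem and Poincar\'e duality, $H^i(X)$ is spanned by powers of $h$ for $i\neq n$. The remaining group $H^n(X)$ maps to $H^{n+2}(X')$. As $n+2\neq\dim X'$, this group is zero if $n$ is odd, and is spanned by $\iota_*h^{n/2}$ if $n$ is even. This proves the claim.

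Consequently, there is a homogeneous polynomial $P$ with the following property: if we subtract from $\xi$ the product of $P$ with the fundamental class of $J^j$, and push the difference forward to $Y$, then its restriction to $Y^\circ$ is zero. By the exact sequence
$$
H^T_{2p}(J^{j+1})\to H^T_{2p}(Y)\to H^T_{2p}(Y^\circ),
$$
this class comes from some $\xi'\in H^T_{2p}(J^{j+1})$. Pushing forward to $V\times\A^1$, we obtain
$$
(z+jq)\bigl([\xi]-P\cdot[J^j]\bigr)=(z+jq)[\xi'],
$$
and we cancel the factor $z+jq$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lefschetz}]
Applying Lemma~\ref{step} for $j=0,\dots,a$ gives
$$
[\xi]=\sum_{j=0}^aP_j\cdot[J^j]+[\xi'],\qquad \xi'\in H^T_{2(m\ell-A)}(J^{a+1}).
$$
By Lemma~\ref{strata}, $\dim J^{a+1}=m\ell-r(a+1)<m\ell-A$, so $\xi'=0$. The same lemma shows that $G_a$ divides $[J^j]$ for every $j\leq a$. Finally, $[\xi]$ has degree $c\ell+A$, while $G_a$ has degree $c\ell-a\sum_kd_k$.
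\end{proof}

\section{Lower bounds to log discrepancy and multiplicity}

By a divisorial valuation on $X$ we mean $v=b\cdot{\rm ord}_E$, where $E$ is a prime divisor over $X$ and $b$ is a positive integer. Its log discrepancy is $A(v)=b\cdot A_X(E)$. For a form $g\in R$, we denote by $v(g)$ the value of $v$ on a local equation of $g$.

For $\tau\geq0$, let $\bb_\tau\subset R$ be the ideal generated by the forms $g$ with $v(g)>\tau\deg g$. These ideals decrease with $\tau$, and they vanish for $\tau\gg0$. The \emph{successive minima} of $v$ are
$$
t_i(v)=\sup\{\tau\geq0\ :\ \hgt\bb_\tau\geq i\},\qquad 1\leq i\leq m,
$$
where $\sup\emptyset=0$. They are the geometric analogues of the minima introduced by Zhang \cite{Zha}. Since $\hgt\bb_\tau$ is nonincreasing, we have
\begin{equation}\label{sum}
\sum_{i=1}^mt_i(v)=\int_0^\infty\hgt\bb_\tau\,d\tau\leq\sum_{j=0}^\infty\hgt\bb_j.
\end{equation}

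\begin{thm}\label{minima}
Every divisorial valuation $v$ on $X$ satisfies
$$
\sum_{i=1}^mt_i(v)\leq A(v)+(m-r)\Bigl\lfloor\frac{A(v)}r\Bigr\rfloor\leq\frac mr\,A(v).
$$
\end{thm}

The integer roots needed in the proof are supplied by the following observation. For $0\leq j<\ell$, let $V_j\subset V$ be the space of jets $t^jy$ with $y\in\C^N$ constant.

\begin{lem}\label{roots}
Let $Z\subset V$ be an invariant subvariety. If $Z\cap V_j$ has codimension at least $p$ in $V_j$, then $(z+jq)^p$ divides $[Z]$.
\end{lem}

\begin{proof}
We may assume that $p\geq1$. Since $Z\cap V_j$ is a cone, there is a $p$-dimensional linear subspace $\Lambda\subset V_j$ meeting $Z$ only at the origin. The torus acts on $V_j$ by scalars, so $\Lambda$ is invariant. The class $[Z]$ restricts to zero on $V\setminus Z$, hence also in
$$
H_T^*(\Lambda\setminus\{0\})=\Q[z,q]/(z+jq)^p.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{minima}]
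Put $A=A(v)$ and $a=\lfloor A/r\rfloor$. Realize $E$ as a smooth divisor on a smooth model of $X$, and take the closure of the image in $X_\infty$ of the arcs having contact order $b$ with $E$. By \cite{ELM}, this is an irreducible cylinder of codimension $A$, and every form $g$ has order at least $v(g)$ along each of its arcs. The cylinder is invariant under $t\mapsto\beta t$.

Take $\ell\gg0$, so that the cylinder is defined by a closed subset of the jets of $X$ modulo $t^\ell$. The space $J\setminus J^1$ of jets of $C\setminus\{0\}$ maps onto the jets of $X$, and this map is smooth with irreducible fibers. Let $Z\subset J$ be the closure of the inverse image of our subset. It is an invariant subvariety of dimension $m\ell-A$, and $g^{(i)}$ vanishes on $Z$ whenever $i<\min\{v(g),\ell\}$. By Theorem~\ref{lefschetz},
$$
[Z]=G_a\cdot Q,\qquad Q\neq0,\qquad \deg Q=A+a\sum_kd_k.
$$

Fix an integer $j_0\geq a$ with $\bb_{j_0}=0$. For each $j\leq j_0$, fix finitely many generators $g$ of $\bb_j$ satisfying $v(g)>j\deg g$. These choices do not depend on $\ell$, so we may assume that $\ell$ exceeds $j_0$ and all the numbers $j_0\deg g$ and $j_0d_k$.

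Suppose that $t^jy\in Z\cap V_j$. The coefficient of $t^{j\deg g}$ in $g(t^jy)$ is $g(y)$. Hence $y$ is a zero of all the $F_k$ and of the chosen generators of $\bb_j$. Thus $Z\cap V_j$ has codimension at least $c+\hgt\bb_j$ in $V_j$, and Lemma~\ref{roots} shows that
$$
(z+jq)^{c+\hgt\bb_j}\ \text{ divides }\ [Z].
$$
The multiplicity of $z+jq$ in $G_a$ is $0$ for $j<a$, and is $c$ for $a\leq j\leq j_0$. Counting the linear factors of $Q$, we find
$$
ca+\sum_{j\geq0}\hgt\bb_j\leq A+a\sum_kd_k.
$$
Since $\sum_k(d_k-1)=m-r$, the theorem follows from (\ref{sum}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1-intro}]
Choose homogeneous generators of $I$, and a log resolution $\mu\colon\widetilde X\to X$ of the union of their divisors. The total space of $\mu^*\O_X(-1)$ is a resolution of $C$, and its zero section has log discrepancy $r$. On this space $I$ is locally monomial with respect to a simple normal crossing divisor, formed by the zero section and by divisors pulled back from $\widetilde X$. We include among these the support of $K_{\widetilde X/X}$. Hence $\lc(I)$ is computed by a valuation $w$ that is monomial with integer weights with respect to this divisor. For every form $g$ we then have
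$$
w(g)=v(g)+s\deg g,\qquad\text{and}\qquad A_C(w)=A(v)+rs,
$$
where $s\geq0$ and $v$ is a divisorial or trivial valuation on $X$. In the trivial case we put $A(v)=t_i(v)=0$.

Let $\lambda=w(I)$. If $g\in I$ is a form of degree at most $\delta_i$, then
$$
v(g)\geq\lambda-s\deg g\geq\Bigl(\frac\lambda{\delta_i}-s\Bigr)\deg g.
$$
These forms generate an ideal of height at least $i$, so $t_i(v)\geq\lambda/\delta_i-s$. Summing over $i$ and using Theorem~\ref{minima}, we get
$$
\lambda\sum_i\frac1{\delta_i}\leq\sum_{i=1}^mt_i(v)+ms\leq\frac mr\bigl(A(v)+rs\bigr)=\frac mr\,A_C(w).
$$
This is (\ref{eq_main}).

Suppose now that $I$ is generated by a homogeneous system of parameters. Their degrees are $\delta_1,\dots,\delta_m$, and $e(I)=d_1\cdots d_c\,\delta_1\cdots\delta_m$. Inequality (\ref{eq_conj}) follows from (\ref{eq_main}) and the inequality of arithmetic and geometric means. Equality forces all $\delta_i$ to have a common value $\delta$, and then $\overline I=\M^\delta$. Conversely, if $\overline I=\M^\delta$, then $e(I)=\delta^md_1\cdots d_c$ and $\lc(I)=r/\delta$, so equality holds.
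\end{proof}

Let $S(v)$ be the limit, as $k\to\infty$, of $1/k$ times the average jumping number of the filtration that $v$ induces on $R_k$. By the valuative criterion (\cite{Fuj}, \cite{Li}), $X$ is K-semistable if and only if $A(v)\geq rS(v)$ for all divisorial $v$. The ring $\gr_vR$ is bigraded by degree and value, and Theorem~\ref{minima} gives this inequality in the following case.

\begin{cor}\label{sop}
If $\gr_vR$ is finite over a polynomial subring generated by $m$ bihomogeneous elements, then $A(v)\geq rS(v)$.
\end{cor}

\begin{proof}
Let $(k_i,w_i)$ be the bidegrees of these elements. Their lifts form a homogeneous system of parameters of $R$, so any $i$ of them generate an ideal of height $i$. Therefore $\sum_it_i(v)\geq\sum_iw_i/k_i$.

The bigraded Hilbert series of $\gr_vR$ is $K(s,\sigma)/\prod_i(1-s^{k_i}\sigma^{w_i})$, where $K$ is a polynomial and $K(1,1)>0$ is the rank over the subring. Its logarithmic derivative in $\sigma$ at $\sigma=1$ is asymptotic, as $s\to1$, to $(\sum_iw_i/k_i)/(1-s)$. By the definition of $S(v)$, it is also asymptotic to $mS(v)/(1-s)$. Hence $mS(v)\leq\sum_it_i(v)$, and Theorem~\ref{minima} applies.
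\end{proof}

\begin{rmk}
The smoothness of $X$ cannot be weakened to rational singularities. Let $N\geq4$ and $F_1=x_1^2+x_2^2+x_3^2$, and take $I=(x_1,x_2,x_4^b,\dots,x_N^b)$. Then $\lc(I)=1+(N-3)/b$. For every $b\geq2$, this is less than the right hand side of (\ref{eq_main}), which equals $\frac{N-2}{N-1}\bigl(2+(N-3)/b\bigr)$.
\end{rmk}

\section{Degenerations to weighted complete intersections}

We first prove a numerical inequality that holds for every presentation of $R$ as a complete intersection. Suppose that
$$
R=\C[y_1,\dots,y_M]/(\rho_1,\dots,\rho_{M-m}),
$$
where $y_p$ has degree $e_p\geq1$, the relation $\rho_\alpha$ is homogeneous of degree $f_\alpha\geq1$, and $y_1,\dots,y_N$ give a basis of $R_1$. Comparing the two expressions for the Hilbert series of $R$ gives an equality of multisets
\begin{equation}\label{multiset}
\{f_\alpha\}=\{d_1,\dots,d_c\}\cup\{e_p\ :\ p>N\}.
\end{equation}
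In particular, $\sum_pe_p-\sum_\alpha f_\alpha=r$.

\begin{thm}\label{weights}
Assign integer weights $w_p$ to the variables $y_p$. For each $\alpha$, let $\lambda_\alpha$ be an integer such that every monomial of $\rho_\alpha$ has weight at least $\lambda_\alpha$. Put
$$
A=\sum_pw_p-\sum_\alpha\lambda_\alpha\qquad\text{and}\qquad B=\sum_p\frac{w_p}{e_p}-\sum_\alpha\frac{\lambda_\alpha}{f_\alpha}.
$$
Then $mA\geq rB$.
\end{thm}

\begin{proof}
Replacing $w_p$ by $w_p+se_p$ and $\lambda_\alpha$ by $\lambda_\alpha+sf_\alpha$ preserves the hypothesis. It adds $rs$ to $A$ and $ms$ to $B$, so we may assume that all $w_p$ and $\lambda_\alpha$ are nonnegative. After multiplying them by a positive integer, we may also assume that $e_p\mid w_p$ and $f_\alpha\mid\lambda_\alpha$. Take $\ell\gg0$ divisible by all $e_p$ and $f_\alpha$.

Let $V'=(\C[t]/t^\ell)^M$, where $y_p^{(i)}$ has weight $e_pz+iq$. For $p>N$, express the image of $y_p$ in $R$ as a form of degree $e_p$ in $y_1,\dots,y_N$. The jets of the graph of these forms give an equivariant closed embedding $V\hookrightarrow V'$, whose image has class $\prod_{p>N}\prod_{i<\ell}(e_pz+iq)$. This embedding identifies $J$ with the common zero locus of all the $\rho_\alpha^{(i)}$.

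Consider the invariant linear subspace
$$
\Lambda=\{y\in V'\ :\ y_p\equiv0\bmod t^{w_p}\ \text{for all }p\}.
$$
By hypothesis, $\rho_\alpha^{(i)}$ vanishes on $\Lambda$ for $i<\lambda_\alpha$. So $J\cap\Lambda$ is cut out in $\Lambda$ by the $\rho_\alpha^{(i)}$ with $\lambda_\alpha\leq i<\ell$. The expected dimension of this locus is
$$
M\ell-\sum_pw_p-\sum_\alpha(\ell-\lambda_\alpha)=m\ell-A.
$$
Its localized Euler class gives an element $\xi\in H^T_{2(m\ell-A)}(J)$. Computing the image of $\xi$ in $V'$ as in (\ref{euler}), we obtain
\begin{equation}\label{product}
[\xi]\cdot\prod_{p>N}\prod_{i=0}^{\ell-1}(e_pz+iq)
=\prod_p\prod_{i=0}^{w_p-1}(e_pz+iq)\cdot\prod_\alpha\prod_{i=\lambda_\alpha}^{\ell-1}(f_\alpha z+iq).
\end{equation}
In particular $\xi\neq0$, and since $\dim J=m\ell$ this forces $A\geq0$. Put $a=\lfloor A/r\rfloor$. By Theorem~\ref{lefschetz}, $[\xi]=G_a\cdot Q$ for a nonzero polynomial $Q$ of degree $A+a\sum_kd_k$.

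Now set $q=1$, and count integer roots with multiplicity. If $k$ divides both $i_1$ and $i_2$, then $\prod_{i_1\leq i<i_2}(kz+i)$ has $(i_2-i_1)/k$ integer roots. By (\ref{product}) and (\ref{multiset}), the number of integer roots of $[\xi]$ is
$$
\sum_p\frac{w_p}{e_p}+\sum_\alpha\frac{\ell-\lambda_\alpha}{f_\alpha}-\sum_{p>N}\frac\ell{e_p}=B+\sum_k\frac\ell{d_k}.
$$
The corresponding number for $G_a$ is $\sum_k\ell/d_k-ca$. Thus $Q$ has $B+ca$ integer roots, and therefore $B+ca\leq A+a\sum_kd_k$. We conclude that
$$
B\leq A+(m-r)a\leq\frac mr\,A.\qedhere
$$
\end{proof}

We describe test configurations by filtrations, as in \cite{BHJ}. Let $\F$ be a decreasing multiplicative $\Z$-filtration of $R$ by graded subspaces. We require that it be exhaustive and separated on each $R_k$, that $\F^0R_0=R_0$ and $\F^1R_0=0$, and that $\gr_\F R$ be finitely generated. Its Rees algebra defines a test configuration with central fiber $\Proj\gr_\F R$. Put
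$$
h_k=\dim R_k\qquad\text{and}\qquad W_k=\sum_\lambda\lambda\dim\gr^\lambda_\F R_k.
$$
The Donaldson--Futaki invariant is defined by the expansion
$$
\frac{W_k}{k\,h_k}=S(\F)-\frac{\DF(\F)}{2k}+O(k^{-2}),
$$
for $k$ sufficiently divisible.

\begin{proof}[Proof of Theorem~\ref{thm2-intro}]
Choose a minimal bihomogeneous presentation
$$
\gr_\F R=\C[y_1,\dots,y_M]/(\bar\rho_1,\dots,\bar\rho_{M-m}),
$$
where $y_p$ has bidegree $(e_p,w_p)$ and $\bar\rho_\alpha$ has bidegree $(f_\alpha,\lambda_\alpha)$. Lift each $y_p$ to $\F^{w_p}R_{e_p}$. By minimality the lifts of degree one form a basis of $R_1$, and we number them first.

By descending induction on $\lambda$, each $\F^\lambda R_k$ is spanned by the monomials in the lifts that have degree $k$ and weight at least $\lambda$. The value of $\bar\rho_\alpha$ on the lifts lies in $\F^{\lambda_\alpha+1}R_{f_\alpha}$. So $\bar\rho_\alpha$ lifts to a relation $\rho_\alpha$ in $R$, obtained by adding monomials of weight greater than $\lambda_\alpha$. Passing to initial forms shows that the Hilbert function of $\C[y]/(\rho)$ is at most that of $\gr_\F R$, which equals that of $R$. Hence $R=\C[y]/(\rho)$, and Theorem~\ref{weights} applies. With $A$ and $B$ as in that theorem, it remains to check that
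\begin{equation}\label{df}
\DF(\F)=A-\frac rm\,B.
\end{equation}

The bigraded Hilbert series of $\gr_\F R$ is $\prod_\alpha(1-s^{f_\alpha}\sigma^{\lambda_\alpha})/\prod_p(1-s^{e_p}\sigma^{w_p})$. Let $H(s)=\sum_kh_ks^k$. Differentiating at $\sigma=1$ gives
$$
\sum_kW_ks^k=H(s)\Bigl(\sum_p\frac{w_ps^{e_p}}{1-s^{e_p}}-\sum_\alpha\frac{\lambda_\alpha s^{f_\alpha}}{1-s^{f_\alpha}}\Bigr).
$$
The only pole of $H$ is at $s=1$, so all other poles of this series are simple and lie at roots of unity. Thus, for large $k$, the sequence $W_k$ differs from a polynomial by a bounded amount.

Put $s=\exp(-\epsilon)$. Since $s^k/(1-s^k)=1/(k\epsilon)-1/2+O(\epsilon)$, we have
$$
\sum_kW_ks^k=H(s)\Bigl(\frac B\epsilon-\frac A2+O(\epsilon)\Bigr),\qquad
\sum_kk\,h_ks^k=H(s)\Bigl(\frac m\epsilon-\frac r2+O(\epsilon)\Bigr).
$$
Subtracting $B/m$ times the second series from the first, and comparing leading poles, we get
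$$
W_k=\frac Bm\,k\,h_k-\frac12\Bigl(A-\frac rmB\Bigr)h_k+O(k^{n-1}).
$$
This proves (\ref{df}).
\end{proof}

\begin{rmk}
There are valuations covered by neither Corollary~\ref{sop} nor Theorem~\ref{thm2-intro}, and the sum in (\ref{eq_minima}) can be smaller than $mS(v)$. The simplest example is the order of vanishing $v$ along a twisted cubic in $\P^3$. The curve is cut out by quadrics, and its secant lines cover $\P^3$. Hence $t_1=t_2=1/2$ and $t_3=t_4=0$, whereas
$$
4S(v)=4\int_0^{1/2}(1-9\tau^2+10\tau^3)\,d\tau=\frac98.
$$
Here $\gr_vR$ has codimension three and is defined by five Pfaffians. Proving (\ref{eq_conj}) for all ideals amounts to replacing the left hand side of (\ref{eq_minima}) by $mS(v)$, and the count of integer roots does not achieve this.
\end{rmk}

\end{document}
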